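\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\aas}{a.a.s.\ }
\newcommand{\eps}{\varepsilon}

\title{Sharp exponents inside the clustering threshold\\ for random linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random $r$-XORSAT, $r\ge3$, at density $n^{-\delta}$ above the clustering
threshold. Gao and Molloy proved that, for small $\delta$, the connectivity parameter of a
cluster is $n^{\Theta(\delta)}$ and different clusters are at distance
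$\Omega(n^{1-r\delta})$. We determine both quantities up to polylogarithmic factors, for
every $0<\delta<1/2$. The connectivity parameter is $n^{\delta/(2a)}$ and the least distance
between clusters is $n^{1-3\delta/2+\delta/(2a)}$. Here $a=a(r)\in(1/3,1/2)$ is the solution
of $\Gamma(1-2a)/\Gamma(1-a)^2=\zeta$, where $\zeta$ is the average degree of the 2-core at
its birth. So the solutions are clustered throughout this range, but the clusters are not
linearly separated. The lower bound on the connectivity parameter also holds just below the
threshold, which proves a conjecture of Gao and Molloy.

We also show that the maximum depth of a vertex outside the 2-core of the underlying
hypergraph is $n^{\delta/(2a)}$, again up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Statistical physics predicts that, at a certain density, the solutions of a random constraint
satisfaction problem break into \emph{clusters}. Each cluster can be traversed in small
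steps, while different clusters are far apart. For random linear equations over GF(2), or
$r$-XORSAT, this is a theorem \cite{am,ikkm}. At any constant density between the clustering
threshold and the satisfiability threshold, a.a.s.\footnote{Asymptotically almost surely,
that is, with probability tending to 1 as $n\to\infty$.} steps of size $O(\log n)$ suffice
within a cluster, and different clusters are at linear distance.

Gao and Molloy \cite{gm0,gm2} studied the birth of the clusters by taking the density to be
$n^{-\delta}$ above the threshold. They showed that the step size needed within a cluster
becomes a power of $n$, but their bounds do not identify the power, and they prove that the
solutions are clustered only for small $\delta$. They asked whether the distance between
clusters is still linear, and what happens for larger $\delta$. In this paper we find the
exponents of both parameters for all $\delta<1/2$. This is the natural range, since the
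window in which the 2-core appears has width of order $n^{-1/2}$ \cite{dm}.

The answers are expressed through one constant. Fix $r\ge3$, let $\mu$ be the positive root
of $e^\mu-1=(r-1)\mu$, and put
\[
\zeta=\frac{(r-1)\mu}{r-2}=\frac{\mu(e^\mu-1)}{e^\mu-1-\mu}.
\]
This is the mean of a Poisson$(\mu)$ variable conditioned to be at least 2. It increases with
$\mu$, and hence with $r$. For $r=3$ we have $\mu>5/4$, so $\zeta>5/2$ for all $r$. Let
\begin{equation}\label{eJ}
J(b)=\int_0^1 b\,v^{-b-1}\bigl((1-v)^{-b}-1\bigr)\,dv=1-\frac{\Gamma(1-b)^2}{\Gamma(1-2b)} .
\end{equation}
The integral shows that $J'>0$ on $(0,1/2]$. As $J(1/3)<0.32$ and $J(1/2)=1$, there is a
unique
\begin{equation}\label{ea}
a=a(r)\in(1/3,1/2)\qquad\text{with}\qquad J(a)=1-1/\zeta .
\end{equation}
For $r=3$, $a\approx0.4221$, and $a\to1/2$ as $r\to\infty$.

\subsection{Hypergraph 2-cores}

In the random hypergraph $\cH_r(n,p)$, each $r$-subset of $n$ vertices is an edge
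independently with probability $p$. We always take $p=c/n^{r-1}$. The \emph{2-core}, or
\emph{core}, is the largest subhypergraph of minimum degree at least 2. With
$h(y)=y/(1-e^{-y})^{r-1}$, the threshold for a non-empty core is
$c_{r,2}=(r-1)!\min_{y>0}h(y)=(r-1)!\,h(\mu)$; see \cite{kim}.

\begin{definition}
A \emph{stripping sequence} is a sequence of vertices that can be deleted in turn, together
with their edges, so that each has degree at most 1 when it is deleted. The \emph{depth} of a
non-core vertex $v$ is the least length of a stripping sequence that ends with $v$.
\end{definition}

For $c=c_{r,2}+n^{-\delta}$ the maximum depth was known to lie between
$\Omega(n^{\delta/2})$ and $n^{O(\delta)}$ \cite{gm0,gm1}.

\begin{theorem}\label{tdepth}
For $r\ge3$ and $0<\delta<1/2$ there is a constant $K$ with the following properties.
\begin{enumerate}
\item[(a)] If $|c-c_{r,2}|\le n^{-\delta}$, then \aas the maximum depth in $\cH_r(n,p)$ is at
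least $n^{\delta/(2a)}/\log^Kn$.
\item[(b)] If $c=c_{r,2}+n^{-\delta}$, then \aas it is at most $n^{\delta/(2a)}\log^Kn$.
\end{enumerate}
\end{theorem}

\subsection{Solution clusters}

The random system $X_r(n,p)$ has a variable over GF(2) for each vertex of $\cH_r(n,p)$. For
each edge it has an equation stating that the variables of the edge sum to a uniformly random
bit. At the densities considered here it is \aas satisfiable \cite{dub,cuc,ps}. We use the
clusters of \cite{am,gm0}.

\begin{definition}
Let $\mathcal G$ be the multigraph whose nodes are the edges of the core, in which every
vertex of degree 2 in the core joins the two core edges that contain it. A \emph{core
flippable cycle} is the set of vertices forming a cycle of $\mathcal G$. Two solutions are in
the same \emph{cluster} if every core variable on which they differ lies on a core flippable
cycle. Two solutions are \emph{$f$-connected} if they are joined by a sequence of solutions
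in which consecutive terms differ on at most $f$ variables.
\end{definition}

\begin{theorem}\label{tmain}
For $r\ge3$ and $0<\delta<1/2$ there is a constant $K$ such that, for
$c=c_{r,2}+n^{-\delta}$, \aas in $X_r(n,p)$:
\begin{enumerate}
\item[(a)] any two solutions in the same cluster are $n^{\delta/(2a)}\log^Kn$-connected;
\item[(b)] any two solutions in different clusters differ on more than
$n^{1-3\delta/2+\delta/(2a)}/\log^Kn$ variables;
\item[(c)] every solution differs on at most $n^{1-3\delta/2+\delta/(2a)}\log^Kn$ variables
from some solution in another cluster.
\end{enumerate}
\end{theorem}

Parts (b) and (c) match. The next theorem shows that (a) is also tight.

\begin{theorem}\label{tlow}
For $r\ge3$ and $0<\delta<1/2$ there is a constant $K$ such that, for
$|c-c_{r,2}|\le n^{-\delta}$, \aas $X_r(n,p)$ has two solutions that agree on the core and
are not $n^{\delta/(2a)}/\log^Kn$-connected.
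\end{theorem}

For $r=3$ the two exponents are approximately $1.185\,\delta$ and $1-0.315\,\delta$. For every
$r$, the distance between clusters exceeds their connectivity parameter by a factor
$n^{1-3\delta/2-o(1)}>n^{1/4}$. So the clustering picture is valid for all $\delta<1/2$.
Since $a>1/3$, the distance between clusters is $n^{1-\Theta(\delta)}$, which answers the
question on linear separation in the negative. All three theorems also hold in the model
with a fixed number of equations.

\subsection{Related work}

The clusters of random XORSAT were described in \cite{cdmm,mrz}, and the description was
proved in \cite{am,ikkm}. Distances between clusters at constant density were studied by the
cavity method in \cite{mm}.

The strongest earlier bounds near the threshold that we know of are in \cite{gm1,g2,gm2},
which extend \cite{gm0}. For $c=c_{r,2}+n^{-\delta}$ and small $\delta$, \cite{gm2} places
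the connectivity parameter between $n^{\delta/20}$ and $n^{\kappa\delta}$ for an unspecified
$\kappa=\kappa(r)$, and shows that the distance between clusters is $\Omega(n^{1-r\delta})$.
For $c=c_{r,2}-n^{-\delta}$, it proves that all solutions are $n^{O(\delta)}$-connected and
conjectures a lower bound $n^{\Omega(\delta)}$ for small $\delta$. Theorem~\ref{tlow} proves
that conjecture. The depth bounds $n^{\Theta(\delta)}$ of \cite{gm1,g2} hold for general
$k$-cores. We treat only $k=2$, the case that governs XORSAT.

The constant $a$ comes from the physics literature. Montanari and Semerjian \cite{ms} (see
also \cite{sem}) studied \emph{minimal size rearrangements} on the limiting random tree, by
the recursion that we use in Section~\ref{sstrip}. Their non-rigorous asymptotic analysis
gives the mode-coupling equation (\ref{ea}), a tail of order $s^{-a}$, and a characteristic
size $|c-c_{r,2}|^{-1/(2a)}$. We prove such a tail estimate in the random hypergraph itself.
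Local convergence to the tree does not suffice, because the rearrangements that matter have
radius polynomial in $n$ and might be shortened by using cycles. Section~\ref{sscale} shows
that cycles save at most a polylogarithmic factor. We have not found the exponent in
Theorem~\ref{tmain}(b,c) in the literature.

We use the cut-off line of Kim \cite{kim}, which is closely related to the method of Janson
and Luczak \cite{jl}. Stripping in order of cost is an instance of Knuth's extension of
Dijkstra's algorithm \cite{knuth}. The role of degree-2 variables in short solutions is
familiar from \cite{am} and from coding theory \cite{dru}.

\medskip
\noindent\emph{Notation.} Implicit constants, and constants written $C$, may depend on $r$
and $\delta$, and $n$ is always large. We do not optimize powers of $\log n$. We put
\[
\eta=n^{-\delta/2},\qquad T=\eta^{-1/a}=n^{\delta/(2a)},\qquad
s^-=T/\log^2n,\qquad s^+=\lceil T\log n\rceil .
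\]
Thus $T<\eta^{-3}$, and $n\eta^4=n^{1-2\delta}$ is a positive power of $n$. The distance in
Theorem~\ref{tmain}(b,c) is $n\eta^3T$, up to logarithms.

\section{Stripping in order of cost}\label{sstrip}

Condition on the number $m$ of edges, and put $d=rm/n$ and $d_*=h(\mu)$. A.a.s.\
$d=c/(r-1)!+O(n^{-1/2}\log n)$. So we may assume that $|d-d_*|=O(\eta^2)$, and that
$d-d_*=\Theta(\eta^2)$ in the \emph{supercritical case} $c=c_{r,2}+n^{-\delta}$. Nothing else
about $m$ is used.

We generate the hypergraph $H$ by assigning $rm$ \emph{points} independently and uniformly to
the vertices, and partitioning the points uniformly into edges of size $r$. The result is
simple with probability bounded away from zero, and is then uniformly distributed (see
\cite{gm1}). So it suffices to work in this model. The edges at a vertex are counted with
multiplicity. A.a.s.\ the maximum degree is at most $\log n$ and $\sum_v2^{\deg v}=O(n)$; we
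assume this throughout. A \emph{leaf} is a vertex of degree 1.

The following procedure gives each edge $e$ a \emph{cost} $\tau(e)$. The cost of a point is
the cost of its edge. We write $H_s$ for the hypergraph left after stage $s$, with $H_0=H$.
The \emph{weight} $w_s(v)$ is 1 plus the total cost of the points of $v$ removed in stages
$1,\dots,s$.

\begin{quote}
\textbf{COST-STRIP.} In stage $s=1,2,\dots$, go through the leaves $v$ of $H_{s-1}$ with
$w_{s-1}(v)=s$, in order of their labels. If the last edge $e$ of $v$ is still present, then
remove it, set $\tau(e)=s$, and call $v$ the \emph{head} of $e$.
\end{quote}

Edges that are never removed have cost $\infty$. Let $D(e)$ be the least length of a stripping
sequence that removes the edge $e$.

\begin{observation}\label{obasic}
\begin{enumerate}
\item[(a)] Every leaf $v$ of $H_s$ has $w_s(v)>s$. The edges of cost $\infty$ form the core,
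which we denote by $H_\infty$.
\item[(b)] The cost of a point is at most 1 plus the total cost of the other points of its
vertex. Equality holds for the last point of a head.
\item[(c)] $D(e)\le\tau(e)$.
\end{enumerate}
\end{observation}

\begin{proof}
A leaf of $H_s$ either lost a point of cost $s$, or was a leaf of $H_{s-1}$ that was not
considered in stage $s$. So the first claim of (a) follows by induction, and it implies the
second. For (b), suppose that the other points have total cost $s-1<\infty$. If the point is
still in $H_{s-1}$, then its vertex is a leaf of weight $s$, and so the point is removed in
stage $s$. For (c), use induction on $\tau(e)$: concatenate sequences that remove the other
edges at the head of $e$, append the head, and delete repetitions.
\end{proof}

Let $\cF_s$ record the assignment of points to vertices and the edges removed in stages
$1,\dots,s$. Given $\cF_s$, the remaining points are partitioned uniformly; this includes the
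case $s=\infty$. Let $X_s$ be the number of points of $H_s$, let $n_j(s)$ be its number of
vertices of degree $j$, and put $\rho_s=2(r-1)n_2(s)/X_s$. The next lemma is the source of the
exponent $a$. It is proved in Appendices \ref{aline}--\ref{aprofile}.

\begin{lemma}\label{lstate}
For every $A>0$ there is a constant $\kappa\in(0,1)$ such that \aas the following hold. The
implicit constants do not depend on $A$.
\begin{enumerate}
\item[(a)] For $1\le s\le s^-$ we have $X_s=\Theta(n)$, $n_1(s)=\Theta(ns^{-2a})$ and
$\rho_s\le1$. If also $s\ge1/\kappa$, then at least $As^{-a}n_2(s)$ of the degree-2 vertices
of $H_s$ have $w_s(v)>\kappa s$.
\item[(b)] In the supercritical case, for $s\in\{s^+,\infty\}$ we have $X_s=\Theta(n)$,
$n_1(s)=o(n\eta^2)$ and $\rho_s=1-\Theta(\eta)$. Moreover
\[
X_{s^+}-X_\infty=O(n\eta),\qquad \sum_vw_{s^+}(v)=O(n\eta s^+),\qquad
n_3(\infty)/n_2(\infty)=\mu/3+o(1).
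\]
\end{enumerate}
\end{lemma}

Whenever we condition on $\cF_s$, we assume those conclusions of Lemma~\ref{lstate} that
$\cF_s$ determines.

We will count substructures of $H_s$ as follows. Given $\cF_s$, a cutoff $L\le X_s/4$, and
vertex factors $0<\omega(v)\le3$, define
\begin{equation}\label{ePhi}
q=\frac{r-1}{X_s-2L},\qquad
\Phi(y)=q\sum_{v:\ \deg v\ge1}(\deg v)\,\omega(v)\,y^{\deg v-1},
\end{equation}
where degrees are taken in $H_s$.

\begin{observation}\label{opairs}
Let $(p_1,p_1'),\dots,(p_\ell,p'_\ell)$ be $\ell\le L$ pairs of points of $H_s$, where each
$p_i$ differs from $p_i'$ and from all points of earlier pairs. Given $\cF_s$, the probability
that each pair lies within an edge is at most $q^\ell$.
\end{observation}

\begin{proof}
Condition on the event for the earlier pairs. The points other than $p_i'$ that are not in
those pairs are exchangeable. There are at least $X_s-2L$ of them, they include $p_i$, and at
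most $r-1$ of them share an edge with $p_i'$.
\end{proof}

\begin{definition}
A \emph{pattern} of $H_s$ is a connected multigraph $G$ obtained from a set of vertices of
positive degree in $H_s$ by matching all their points in $H_s$ into pairs, called
\emph{links}, each of which lies within an edge. We write $|G|$ for its number of vertices,
$\ell(G)$ for its number of links, $\beta(G)=\ell(G)-|G|+1$, and
$\omega(G)=\prod_{v\in G}\omega(v)$.
\end{definition}

\begin{lemma}\label{lcount}
Suppose that $X_s=\Theta(n)$, and that $\Phi(y)\le y$ and $\Phi'(y)\le1-1/t$ for some
$y\in[0,1]$ and $t\ge1$. Given $\cF_s$, the expectation of $\sum\omega(G)$ over the patterns
with at most $L$ links
\begin{enumerate}
\item[(a)] that are cycles is at most $\log t$;
\item[(b)] that have $\beta(G)=b+1$ is at most $(Cbt^3/n)^b$, for each $b\ge1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{acount}.

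\section{Bounding the maximum depth}\label{sdepth}

In this section we are in the supercritical case. We prove Theorem~\ref{tdepth}(b);
part (a) is proved in Section~\ref{slow}. For each vertex $v$ put
\[
g(v)=1+\sum_{\text{non-core edges }e\text{ at }v}D(e).
\]
These numbers are determined by $\cF_\infty$.

\begin{lemma}\label{lD}
A.a.s.\ $D(e)=O(T\log^4n)$ for every non-core edge $e$. Moreover $g(v)=O(T\log^5n)$ for every
$v$, and $\sum_vg(v)=O(n\eta T\log^4n)$.
\end{lemma}

\begin{proof}
Edges of cost at most $s^+$ are covered by Observation~\ref{obasic}(c). For a non-core edge
$e$ of $H_{s^+}$, define $A(e)$ recursively as the head $v$ of $e$ together with the sets
$A(f)$, for the other edges $f$ of $H_{s^+}$ at $v$. These edges have smaller cost than $e$.
We can remove $e$ by first removing all edges of cost at most $s^+$ that meet $A(e)$, and then
deleting $A(e)$ in order of cost. Hence $D(e)\le\sum_{v\in A(e)}w_{s^+}(v)$.

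Condition on $\cF_{s^+}$ and put
\[
\varphi(v)=\frac{\eta}{\log n}+\frac{w_{s^+}(v)}{s^+\log^2n},\qquad
\omega(v)=e^{\varphi(v)},\qquad L=\frac{4\log^4n}{\eta}.
\]
Then $\max_v\varphi(v)=o(1)$, and $\sum_v\varphi(v)=o(n\eta)$ by Lemma~\ref{lstate}(b). Also
$qL=o(\eta^2)$. Separating the vertices of degree 1, 2 and at least 3, we get
\[
\Phi(y)\le o(\eta^2)+(1-\Omega(\eta))\,y+O(y^2)\qquad(0\le y\le1).
\]
So we can take $y$ to be a small constant multiple of $\eta$, with $\Phi(y)+qL\le y$.

We claim that \aas $\varphi(A(e)):=\sum_{v\in A(e)}\varphi(v)\le3\log n$ for all $e$. If not,
take a counterexample $e$ of least cost. Then $\varphi(A(e))\le1+3\log^2n$, so $A(e)$ has at
most $4\eta^{-1}\log^3n$ vertices and at most $L$ points. In each vertex of $A(e)$, mark the
point through which it is a head. Every unmarked point shares an edge with a marked point.
Explore $A(e)$ depth-first from the head of $e$, pairing each unmarked point with the marked
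point of its edge. The latter is either in a new vertex, or is one of at most $L$ marked
points already seen. Observation~\ref{opairs} applies to these pairs.

Give an exploration a factor $q$ for each pair and a factor $\omega(v)$ for each vertex. As
$\Phi(y)+qL\le y$, induction on the height shows that the possible continuations from one
unmarked point contribute at most $y$ in total. So the expected sum of $e^{\varphi(A)}$, over
all such structures $A$ present in $H_{s^+}$, is at most
$\sum_v(\deg v)\,\omega(v)=O(n)$. By Markov's inequality, one with $\varphi(A)>3\log n$ exists
with probability $O(n^{-2})$. This proves the claim, and hence $D(e)\le3s^+\log^3n$.

The bound on $g(v)$ follows from the bound on the degrees. Finally, by
Lemma~\ref{lstate}(b),
\[
\sum_vg(v)\le\sum_vw_{s^+}(v)+(X_{s^+}-X_\infty)\,O(T\log^4n)=O(n\eta T\log^4n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdepth}(b)]
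All edges at a non-core vertex $v$ are non-core. Concatenate shortest sequences removing
them, append $v$, and delete repetitions. This shows that the depth of $v$ is at most $g(v)$.
\end{proof}

The same method shows that a whole path in the core is hardly more expensive than its worst
possible vertex.

\begin{lemma}\label{lpath}
A.a.s.\ for every path or cycle of $\mathcal G$, the sum of $g(v)$ over the degree-2 vertices
$v$ that form it is at most $3T\log^7n$.
\end{lemma}

\begin{proof}
Condition on $\cF_\infty$ and assume the conclusion of Lemma~\ref{lD}. Put
$\varphi(v)=\eta/\log n+g(v)/(T\log^6n)$, $\omega=e^\varphi$ and $L=4\eta^{-1}\log^2n$. Again
$\max\varphi=o(1)$ and $\sum\varphi=o(n\eta)$, so $\Phi'(0)\le1$.

Consider sequences of $k\le L$ distinct degree-2 vertices, in which the second point of each
vertex shares an edge with the first point of the next. By Observation~\ref{opairs}, the
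expected sum of $e^{\sum\varphi}$ over them is $O(n)\Phi'(0)^{k-1}=O(n)$ for each $k$. So \aas
all of them have $\sum\varphi\le3\log n$. In particular there is none with
$k=\lfloor L\rfloor$, and hence none longer. The lemma follows.
\end{proof}

\section{Inside the clustering threshold}\label{scluster}

We identify vectors over GF(2) with sets of vertices. A set is \emph{even} if it has an even
number of points in every edge. The differences of solutions are exactly the even sets. Two
solutions are $f$-connected if and only if their difference is a sum of even sets of size at
most $f$.

\begin{observation}\label{oz}
A stripping sequence that removes an edge $e$ contains a set that meets $e$ oddly and every
other edge evenly.
\end{observation}

\begin{proof}
Each edge that meets the sequence is removed by exactly one of its vertices, and contains no
earlier one. Each vertex removes at most one edge. So the incidence matrix between these edges
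and the vertices that remove them is triangular with unit diagonal, and hence invertible.
\end{proof}

For each non-core edge $e$, fix such a set $z_e$ with $|z_e|\le D(e)$. It avoids the core.
Define
\[
\pi(v)=\{v\}+\sum_{\text{non-core edges }e\text{ at }v}z_e,\qquad \pi(S)=\sum_{v\in S}\pi(v).
\]
Then $|\pi(S)|\le\sum_{v\in S}g(v)$, and $\pi(S)$ agrees with $S$ on the core. If $S$ meets
every core edge evenly then $\pi(S)$ is even. If $S$ is even then $\pi(S)=S$.

\subsection{Theorem \ref{tmain}(a,c)}

\begin{proof}[Proof of Theorem~\ref{tmain}(a)]
Let $S$ be the difference of two solutions in the same cluster. Its core vertices have degree
2 in the core, and they form a subgraph of $\mathcal G$ with all degrees even. So they split
into cycles $Z_1,\dots,Z_k$ of $\mathcal G$. Then
\[
S=\pi(S)=\sum_i\pi(Z_i)+\sum_{v\in S\text{ non-core}}\pi(v).
\]
Each term is even, and has size at most $3T\log^7n$ by Lemmas \ref{lD} and \ref{lpath}.
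\end{proof}

For part (c) we join large components of $\mathcal G$ by vertices of degree 3. The following
lemma is proved in Appendix~\ref{ashort}.

\begin{lemma}\label{lshort}
In the supercritical case there is \aas a non-empty set $B$ of $O(n\eta^3\log^{3/2}n)$
vertices of degree 3 in the core, such that the edges forming any one component of
$\mathcal G$ contain an even number of points of $B$ in total.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tmain}(c)]
Pair up the core points of $B$ within the components of $\mathcal G$, and join the two edges
of each pair by a path of $\mathcal G$. Let $S$ be the sum of $B$ and these $3|B|/2$ paths.
Then $S$ meets every core edge evenly, so $\pi(S)$ is even. By Lemmas \ref{lD} and
\ref{lpath}, $|\pi(S)|=O(|B|\,T\log^7n)=O(n\eta^3T\log^9n)$. As $\pi(S)$ contains a vertex of
degree 3 in the core, adding it to any solution changes the cluster.
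\end{proof}

\subsection{Following an even set through the stages}\label{sscale}

Both of the remaining lower bounds rest on this subsection, in which we assume only
$|d-d_*|=O(\eta^2)$.

Given an even set $S$, pair up its points within each edge arbitrarily. This defines a
multigraph on $S$. Keep only the links that lie in edges of $H_s$, and discard isolated
vertices. The components that remain are patterns of $H_s$, which we call the
\emph{$s$-pieces} of $S$. For $s<s'$, each $s'$-piece lies in a unique $s$-piece. Write
$W_s(G)=\sum_{v\in G}w_s(v)$.

Our aim is to show that the weight of a piece never becomes much larger than $|S|$. The first
step says that weight can increase only when cycles are broken.

\begin{lemma}\label{lstep}
Let $s<s'<\infty$, and let $G'$ be an $s'$-piece contained in an $s$-piece $G$. Then
$\beta(G')\le\beta(G)$ and
\[
W_{s'}(G')\le W_s(G)+2s'\bigl(\beta(G)-\beta(G')\bigr).
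\]
\end{lemma}

\begin{proof}
The difference $W_{s'}(G')-W_s(G')$ is the total cost of the points at which links of $G$ that
are not in $G'$ meet $G'$. Each of these points has cost at most $s'$. Let $F$ range over the
components of $G-V(G')$, and let $k_F\ge1$ be the number of links between $F$ and $G'$. Let
$k_0$ be the number of links of $G$ that are not in $G'$ but have both ends in $G'$. Then
\[
\beta(G)-\beta(G')=k_0+\sum_F\bigl(k_F-1+\beta(F)\bigr).
\]
Suppose that $F$ is a tree and $k_F=1$. Applying Observation~\ref{obasic}(b) at each vertex of
$F$, from the leaves inwards, shows that the link attaching $F$ has cost at most $W_s(F)$. For
every other $F$ we have $k_F\le2(k_F-1+\beta(F))$. So the points not paid for by such trees
number at most $2(\beta(G)-\beta(G'))$.
\end{proof}

Let $s_0$ be a large constant, and put $s_i=2^is_0$ and $t_i=s_i^a$. Let $I$ be the largest
index with $s_I\le s^-$. A \emph{light cycle} is a pattern $G$ of some $H_{s_i}$,
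$0\le i\le I$, that is a cycle and has $W_{s_i}(G)\le s_i$. The second step says that cycles
are expensive.

\begin{lemma}\label{lexp}
For suitable constants $\kappa$ and $s_0$, \aas there are at most $\log^3n$ light cycles, and
the following holds for all $i\le I$. Every pattern $G$ of $H_{s_i}$ with $\ell(G)\le n/t_i$
and $b:=\beta(G)-1\ge1$ satisfies
\begin{equation}\label{eexp}
b\log\frac{n}{Cbt_i^3\log^2n}+\frac{|G|}{t_i}\le\frac{W_{s_i}(G)}{\kappa s_i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_i$ and $t=t_i$, and condition on $\cF_s$. Take $A$ large, $\kappa$ as in
Lemma~\ref{lstate}, and then $s_0\ge1/\kappa$ large. Put $L=n/t$ and
$\omega(v)=\exp(1/t-w_s(v)/(\kappa s))$. By Lemma~\ref{lstate}(a), the constant term of $\Phi$
is $O(t^{-2})$, and its linear coefficient is at most
\[
\rho_s\,(1+O(1/t))\bigl(1-(1-e^{-1})A/t\bigr)\le1-(A/2-O(1))/t .
\]
The remaining terms contribute $O(y^2)$ to $\Phi(y)$ and $O(y)$ to $\Phi'(y)$. None of the
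implicit constants depends on $A$. So for large $A$ we have $\Phi(1/t)\le1/t$ and
$\Phi'(1/t)\le1-1/t$, and Lemma~\ref{lcount} applies.

By Markov's inequality, the sum in Lemma~\ref{lcount}(b) exceeds $(Cbt^3\log^2n/n)^b$ with
probability at most $\log^{-2b}n$. Summing over $b\ge1$ and the $O(\log n)$ values of $i$
gives $o(1)$. When the sum obeys this bound, so does each term $\omega(G)$, and this is
(\ref{eexp}).

A light cycle $G$ of $H_s$ has at most $s$ links, and $s\le n/t$ because
$T^{1+a}<\eta^{-4}<n$. Also $\omega(G)\ge e^{-1/\kappa}$. So by Lemma~\ref{lcount}(a), the
expected number of light cycles over all $i$ is $O(\log^2n)$.
\end{proof}

\begin{lemma}\label{lchain}
There is a constant $K_1$ such that \aas the following holds. Let $S$ be an even set with
$|S|\le n\eta^3T/\log^{K_1+10}n$. Let $G_0\supseteq G_1\supseteq\dots\supseteq G_I$, where
$G_i$ is an $s_i$-piece of $S$.
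\begin{enumerate}
\item[(a)] If $\beta(G_I)\ge2$, then $\ell(G_I)\le n\eta^2$ and
$\beta(G_I)\le n\eta^3/\log n$.
\item[(b)] If no $G_i$ is a light cycle, then $W_{s_I}(G_I)\le|S|\log^{K_1}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_i=W_{s_i}(G_i)$, $\ell_i=\ell(G_i)$ and $b_i=\beta(G_i)-1$. The sequences $\ell_i$
and $b_i$ are non-increasing. Put $W^*=ns_I^{1-3a}/\log^{10}n$. Since $a>1/3$ and $s_I\le T$,
we have $|S|\log^{K_1}n\le W^*=o(n)$.

We show by induction that, for $i=0$ and for every $i\le I$ with $b_{i-1}\ge1$,
\begin{equation}\label{eind}
\ell_i\le\frac n{t_i},\qquad b_i\le\frac{W^*\log n}{s_i},\qquad
W_i\le W_0\prod_{j<i}\Bigl(1+\frac{C_1}{I-j+1}\Bigr).
\end{equation}
The constant $C_1$ will not depend on $K_1$. The product is at most $(I+1)^{C_1}$, and
$W_0\le|S|(1+s_0\log n)$. So we can choose $K_1$ so that (\ref{eind}) implies
$5W_i\le|S|\log^{K_1}n\le W^*$.

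For $i=0$, (\ref{eind}) follows from $b_0\le\ell_0\le|S|\log n\le W^*$. Suppose that it holds
for $i$, and that $b_i\ge1$. Then (\ref{eexp}) applies to $G_i$, and
\[
\frac{n}{Cb_it_i^3\log^2n}\ge\frac{\log^7n}{C}\,2^{(3a-1)(I-i)} .
\]
The logarithm of this is $\Omega(I-i+1)$. Therefore
\begin{equation}\label{ebl}
b_i=O\Bigl(\frac{W_i}{s_i(I-i+1)}\Bigr),\qquad
\ell_i=|G_i|+b_i=O\Bigl(\frac{t_iW^*}{s_i}\Bigr)=O\Bigl(\frac{n}{t_i^2\log^{10}n}\Bigr).
\end{equation}
If $i<I$, this gives the first two bounds in (\ref{eind}) for $i+1$. It also gives the third,
since $W_{i+1}\le W_i+4s_i(b_i+1)\le W_i+8s_ib_i$ by Lemma~\ref{lstep}. This completes the
induction.

Part (a) follows from (\ref{ebl}) with $i=I$, because $1/t_I=O(\eta\log n)$.

For (b), it remains to follow the pieces once $\beta(G_i)\le1$. By Lemma~\ref{lstep}, $W_i$
can then increase only in a step where $\beta$ drops from 1 to 0. There is at most one such
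step, and in it $W_{i+1}\le W_i+4s_i$. There $G_i$ either has a leaf or is a cycle that is not
light. In both cases $W_i>s_i$, using Observation~\ref{obasic}(a). So $W_{i+1}\le5W_i$, and
(b) follows.
\end{proof}

\subsection{Theorem \ref{tmain}(b)}

\begin{proof}[Proof of Theorem~\ref{tmain}(b)]
Apply Lemma~\ref{lcount} to the core, with $\omega\equiv1$, $y=0$ and $L=n\eta^2$. Here
$\Phi(0)=0$ and $\Phi'(0)=1-\Theta(\eta)$, so we may take $t=O(1/\eta)$. The expected number
of patterns of the core with at most $n\eta^2$ links and $2\le\beta\le n\eta^3/\log n$ is at
most
\[
\sum_{1\le b\le n\eta^3/\log n}\Bigl(\frac{Cb}{n\eta^3}\Bigr)^b=o(1).
\]
So \aas there is none.

Let $S$ be an even set with $|S|\le n\eta^3T/\log^{K_1+10}n$. If an $\infty$-piece of $S$ had
$\beta\ge2$, then Lemma~\ref{lchain}(a), applied to the pieces containing it, would show that
it is such a pattern. So every $\infty$-piece has $\beta\le1$. Having no leaves, it is a
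cycle. Thus all core vertices of $S$ have degree 2 in the core. They form a subgraph of
$\mathcal G$ with all degrees even, so each lies on a cycle of $\mathcal G$. Hence solutions
that differ by $S$ are in the same cluster.
\end{proof}

\subsection{Theorems \ref{tlow} and \ref{tdepth}(a)}\label{slow}

\begin{proof}[Proof of Theorem~\ref{tlow}]
Let $\cL$ be the set of leaves of $H_{s_I}$. Call an even set \emph{small} if its size is at
most $T/\log^{K_1+3}n$. We compare the traces on $\cL$ of small sets with the traces of even
sets that avoid the core.

Let $S$ be small and let $v\in S\cap\cL$. The pieces $G_0\supseteq\dots\supseteq G_I$
containing $v$ satisfy $W_{s_I}(G_I)\ge w_{s_I}(v)>s_I>|S|\log^{K_1}n$. By
Lemma~\ref{lchain}(b), one of them is a light cycle. Choose the first such piece for each $v$.
Since pieces are nested, any two chosen cycles are equal or disjoint. So $S\cap\cL$ is a sum
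of sets $V(G)\cap\cL$ with $G$ a light cycle. By Lemma~\ref{lexp}, the traces of all small
sets therefore span a space of dimension at most $\log^3n$.

On the other hand, $|\cL|=\Omega(n\eta^2)$ by Lemma~\ref{lstate}(a). Given $\cF_{s_I}$, the
number of pairs of leaves that share an edge has mean $\Theta(|\cL|^2/n)=\Omega(n\eta^4)$, and
its variance is at most a constant times its mean. So \aas $\Omega(n^{1-2\delta})$ edges of
$H_{s_I}$ contain two leaves. Choose two leaves $v,v'$ in each such edge. The set $\{v,v'\}$
meets every edge of $H_{s_I}$ evenly. The heads from stages $1,\dots,s_I$ form a stripping
sequence that removes all other edges. By Observation~\ref{oz}, we can add some of these heads
to $\{v,v'\}$ to obtain an even set. It avoids the core, and its trace on $\cL$ is $\{v,v'\}$.

These traces are disjoint, hence linearly independent, and there are more than $\log^3n$ of
them. So some even set $S^*$ that avoids the core is not a sum of small sets. For any solution
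$\sigma$, the solutions $\sigma$ and $\sigma+S^*$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdepth}(a)]
We have $S^*=\sum_{v\in S^*}\pi(v)$, and each term is even. So some term is not small, and
$g(v)>T/\log^{K_1+3}n$ for some $v$. Hence $D(e)=\Omega(T/\log^{K_1+4}n)$ for some non-core
edge $e$. This edge contains a non-core vertex, whose depth is at least $D(e)$.
\end{proof}

\section{Future directions}

Below the threshold we have proved only lower bounds, and we do not expect them to be tight.
There the stripping process continues past its bottleneck, and the analysis of \cite{ms}
suggests the larger exponent $\delta\bigl(\frac1{2a}+\frac1{2b}\bigr)$, where $b>0$ solves
$\Gamma(1+2b)/\Gamma(1+b)^2=\zeta$. We have also left open the depth for $k$-cores with
$k\ge3$, and the correct powers of $\log n$.

Our results do not cover the moment at which the core first appears. In our range, the ratio
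between the separation and the connectivity parameter is $n\eta^3$ up to logarithms, where
$1-\Theta(\eta)$ is the branching rate of $\mathcal G$. It would be interesting to know
whether, in the process that adds equations one at a time, the clusters become distinct
exactly when this quantity becomes large.

\appendix
\bigskip
\begin{center}\textbf{\Large Appendix}\end{center}

\section{The cut-off line}\label{aline}

Put $\xi=n^{-1/2}\log n$. Then $\eta^2/\xi$ exceeds a positive power of $n$.

Give each point an independent uniform \emph{height} in $[0,d]$. We reveal the edges as
COST-STRIP needs them. When the edge of a head is to be removed, we form it from the last
point of the head and the $r-1$ highest other remaining points; we say that these $r-1$ points
are \emph{cut}. The \emph{line} $\Lambda$ is the height of the last point cut, and initially
$\Lambda=d$. Given the past, the remaining heights are independent and uniform in
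$[0,\Lambda]$. So this generates the edges with the correct distribution. Let $\Lambda_s$ be
the position of the line after stage $s$, and let $X$ be the current number of points.

The heights at the vertices are independent rate-one Poisson processes on $[0,d]$, conditioned
on their total number of points. The conditioning event has probability $\Theta(n^{-1/2})$.
Consider a sum over the vertices in which each term depends only on the heights at that vertex
and is bounded by its degree. By Bernstein's inequality, it is within $O(n\xi)$ of its
unconditioned mean with probability $1-e^{-\Omega(\log^2n)}$. The sums below involve one or
two height thresholds. A union bound over a grid of mesh $1/n$ makes the estimates uniform in
these thresholds.

A point below the line can be removed only as the last point of a head, and the other points
of that head have then been cut. So for $j\ge2$, the vertices of current degree $j$ are exactly
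those with $j$ points below the line. Hence \aas, at all times,
\begin{equation}\label{edeg}
n_j=ne^{-\Lambda}\Lambda^j/j!+O(n\xi)\quad(j=2,3),\qquad
X=n_1+n\Lambda(1-e^{-\Lambda})+O(n\xi).
\end{equation}
In particular $X=\Theta(n)$ as long as $\Lambda\ge\mu/2$.

Cutting the highest of $k$ points decreases $\log\Lambda$ by an exponential variable of mean
$1/k$, independent of the past. So after $j$ edges have been removed, $\log(d/\Lambda)$ is a
sum of independent exponentials with means $1/(rm-ri-l)$, for $0\le i<j$ and $1\le l<r$. While
$X=\Theta(n)$, this sum is \aas always $\frac{r-1}r\log(rm/X)+O(\xi)$. Thus, as long as
$\Lambda\ge\mu/2$,
\begin{equation}\label{eX}
X=n\Lambda\,(\Lambda/d)^{1/(r-1)}+O(n\xi),
\end{equation}
and the removal of one more edge moves the line by $O(\xi)$. Combining (\ref{edeg}) and
(\ref{eX}),
\begin{equation}\label{eleaves}
n_1=\Theta(n)\,(h(\Lambda)-d)+O(n\xi).
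\end{equation}

A \emph{profile} is a non-increasing sequence $\lambda=(\lambda_t)_{t\ge0}$. Define
$\tau^\lambda(y)=\min\{t:\lambda_t\le y\}$, with $\min\emptyset=\infty$. Let
\[
P_s(\lambda)=\pr\Bigl(1+\sum_y\tau^\lambda(y)>s\Bigr),
\]
where $y$ runs over a rate-one Poisson process on $[0,d]$. This is a continuous function of
$d$ and $\lambda_0,\dots,\lambda_{s-1}$ alone.

\begin{lemma}\label{lcomp}
Let $\lambda$ be a deterministic profile with all $\lambda_t\ge\mu$. A.a.s., for all
$1\le s\le n$:
\begin{enumerate}
\item[(a)] if $\Lambda_t\le\lambda_t$ for all $t<s$, then
$\Lambda_s\le dP_s(\lambda)^{r-1}+O(\xi)$;
\item[(b)] if $\Lambda_t\ge\lambda_t$ for all $t<s$, then
$\Lambda_s\ge dP_s(\lambda)^{r-1}-O(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_s^\lambda(y)$ count the points of height less than $y$ for which 1 plus the sum of
$\tau^\lambda$, over the heights of the other points of the same vertex, exceeds $s$. Its
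unconditioned mean is $nyP_s(\lambda)$. So \aas
$Y_s^\lambda(y)=nyP_s(\lambda)+O(n\xi)$ for all $y$ and all $s\le n$.

Now consider the random profile $(\Lambda_t)$. A point of height $y$ has cost at most
$\tau^\Lambda(y)$, with equality if it is cut. By Observation~\ref{obasic}(b), a point below
the line that is counted by $Y_s^\Lambda$ cannot be removed by the end of stage $s$, and one
that is not counted has been removed by then. So $X\ge Y^\Lambda_s(\Lambda)$ throughout stage
$s$, with equality at its end.

Note that $P_s(\lambda)\ge1-e^{-\mu}$, so $dP_s(\lambda)^{r-1}\ge\mu-o(1)$. In case (a) we may
therefore assume $\Lambda_s\ge\mu/2$. Then $X_s\le Y_s^\lambda(\Lambda_s)$, and (\ref{eX})
gives the claim. In case (b) we have $X\ge Y_s^\lambda(\Lambda)$ throughout stage $s$. By
(\ref{eX}), $\Lambda\ge dP_s(\lambda)^{r-1}-O(\xi)\ge\mu-o(1)$ as long as $\Lambda\ge\mu/2$.
The line starts the stage at or above $\mu$ and moves in steps of size $o(1)$, so it never
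reaches $\mu/2$.
\end{proof}

Define the critical profile by $\lambda^*_0=d_*$ and $\lambda_s^*=d_*P_s(\lambda^*)^{r-1}$,
where $P_s$ is computed with $d=d_*$. It is non-increasing, since $P_s\le P_{s-1}$. The map
$y\mapsto d_*(1-e^{-y})^{r-1}$ is increasing, and $\mu$ is its only positive fixed point. As
$P_s(\lambda^*)\ge1-e^{-\lambda^*_{s-1}}$, induction gives $\lambda^*_s>\mu$ for all $s$.
Letting $s\to\infty$ in the definition shows that $\lim\lambda_s^*$ is a fixed point, so it
equals $\mu$. By Lemma~\ref{lcomp}, continuity and induction on $s$,
\begin{equation}\label{efixed}
\Lambda_s\to\lambda_s^*\ \text{ in probability for each fixed }s,\qquad
\lambda^*_s>\mu,\qquad \lim_{s\to\infty}\lambda^*_s=\mu .
\end{equation}

\section{A tail expansion}\label{atail}

Fix $b_0<1/2$, and let $\alpha:[1,\infty)\to[1/4,b_0]$ be continuous. Put
$\psi(u)=\exp(-\int_1^u\alpha(v)\,dv/v)$. For $0<\eps\le1$, let $\nu$ be the measure on
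$[1,\infty)$ with $\nu((u,\infty))=\eps\psi(u)$. Let $Y$ be the sum of the atoms of a Poisson
process of intensity $\nu$. Let $\Pi$ be the number of atoms plus an independent Poisson
variable of bounded mean.

\begin{lemma}\label{ltail}
Let $u\ge1$, $\chi\ge0$ and $x=\eps\psi(u)$. Uniformly in $\alpha,\eps,u,\chi$,
\[
\pr\bigl(Y+\chi(1+\Pi)>u\bigr)=x-\tfrac12(1-R(u))\,x^2+O(x^3+\chi/u),
\]
where $R(u)=x^{-2}(\nu\times\nu)\{(v,v'):v,v'\le u<v+v'\}$. If $\alpha$ is non-decreasing,
then $R(u)\le J(\alpha(u))$. If $\alpha$ is non-increasing and $u\ge2$, then
$R(u)\ge J(\alpha(u))-O(u^{-1/2})$.
\end{lemma}

\begin{proof}
Write $\bar\nu(v)=\nu((v,\infty))$. For $0<v\le u$ we have $\bar\nu(v)\le x(u/v)^{b_0}$, and
the density of $\nu$ at $v$ is at most $\bar\nu(v)/v$. Consequently
\[
\int_0^uv\,d\nu(v)=O(ux),\qquad\int_0^u\bar\nu(v)^2\,dv=O(ux^2),
\]
and the density is $O(x/u)$ on $[u/12,u]$.

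Let $u_1\ge u_2$ be the two largest atoms, taken to be 0 if missing. First,
$\pr(u_1>u)=1-e^{-x}=x-x^2/2+O(x^3)$. Next,
\[
\pr(u_1\le u<u_1+u_2)=\iint_{v'<v\le u<v+v'}e^{-\bar\nu(v')}\,d\nu(v)\,d\nu(v')
=\tfrac12R(u)x^2+O(x^3).
\]
Indeed, for each $v'$ the admissible $v$ have measure $O(xv'/u)$. So replacing the exponential
by 1 changes the integral by $O((x/u)\int_0^u\bar\nu^2)$.

It remains to bound the probability that $u_1+u_2\le u<Y+Z$, where $Z=\chi(1+\Pi)$. We have
$\pr(Z>u/2)=O(\chi/u)$. If $u_1\le u/12$ and $Y>u/2$, then the third elementary symmetric
function of the atoms in $[1,u]$ is at least $Y(Y-u_1)(Y-2u_1)/6=\Omega(u^3)$. Its mean is
$O(u^3x^3)$, so this case has probability $O(x^3)$.

Finally, suppose that $u_1>u/12$. Given the other atoms, $u_1$ must lie in a subinterval of
$[u/12,u]$ of length at most $\min(Y',u)+Z$, where $Y'$ is the sum of the other atoms omitting
their largest. Now $\min(Y',u)$ is at most the sum of $\min(v,v',u)$ over pairs of other
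atoms, and this sum has mean $\frac12\int_0^u\bar\nu^2=O(ux^2)$. By the Mecke formula for
Poisson processes, this case has probability $O((x/u)(ux^2+\chi))$. The expansion follows.

Put $b=\alpha(u)$. The density of $\nu/x$ at $v\in[1,u]$ is
$v^{-1}\alpha(v)\exp(\int_v^u\alpha(w)\,dw/w)$. It is at most $b(u/v)^b/v$ if $\alpha$ is
non-decreasing, and at least this if $\alpha$ is non-increasing. For the density $b(u/v)^b/v$
on all of $(0,u]$, the set $\{v,v'\le u<v+v'\}$ has product measure $J(b)$, by (\ref{eJ}). The
part of it with $\min(v,v')<1$ has measure $O(u^{b-1})$ when $u\ge2$. This proves both bounds
on $R(u)$.
\end{proof}

\section{Proof of Lemma \ref{lstate}}\label{aprofile}

Let $\rho(y)=(r-1)y/(e^y-1)$. Then $\rho'<0$, $\rho(\mu)=1$, and
$h'(y)=h(y)(1-\rho(y))/y$. So $h(y)-d_*=\Theta((y-\mu)^2)$ for bounded $y\ge\mu$. In the
supercritical case put $d_+=d$. Otherwise put $d_+=d_*+C\eta^2\ge d$. Let $\mu_+>\mu$ solve
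$h(\mu_+)=d_+$. Then $\mu_+-\mu=\Theta(\eta)$ and $\rho(\mu_+)=1-\Theta(\eta)$.

\begin{lemma}\label{lprofile}
A.a.s.\ $\Lambda_s\ge\mu+\Omega(s^{-a})$ for $1\le s\le s^-$, and
$\Lambda_s\le\mu_++O(s^{-a})$ for $1\le s\le s^+$.
\end{lemma}

\begin{proof}
We compare $(\Lambda_s)$ with two explicit profiles. Put $\gamma=(1-2a)/10$. Let
$y\in\{\mu,\mu_+\}$, and let $\wp$ be the probability in Lemma~\ref{ltail}, with
$\chi\le\eps$. Then $\chi/u\le x$ and $\wp=O(x)$. Taylor expansion, with $1-1/\zeta=J(a)$,
gives
\begin{align}
h(y)\bigl(1-e^{-y}+e^{-y}\wp\bigr)^{r-1}
&=y+\rho(y)\wp+\tfrac12\bigl(1/\zeta+O(\eta)\bigr)\wp^2+O(\wp^3)\notag\\
&=y+\rho(y)x+\tfrac12\bigl(R(u)-J(a)\bigr)x^2+O(\eta x^2+x^3+\chi/u).\label{etaylor}
\end{align}

\emph{Lower bound.} Take $\alpha(u)=a+\gamma u^{-\gamma}+1/\log n$. Then
$\psi(u)=\Theta(u^{-a})$ for $1\le u\le n$. Let $\lambda_s=\mu+\eps\psi(\max(s,1))$. Heights
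below $\mu$ have $\tau^\lambda=\infty$. A height $y\in(\mu,\mu+\eps)$ has
$\tau^\lambda(y)\ge\psi^{-1}((y-\mu)/\eps)$, and these lower bounds form a Poisson process of
intensity $\nu$. Hence $P_s(\lambda)\ge1-e^{-\mu}+e^{-\mu}\pr(Y>s)$.

Apply (\ref{etaylor}) with $y=\mu$, $u=s$ and $\chi=0$. By Lemma~\ref{ltail} and $J'>0$, there
is a constant $s_*$, independent of $\eps$, such that for $s_*<s\le s^-$,
\[
dP_s(\lambda)^{r-1}\ge\lambda_s+\Omega\bigl((s^{-\gamma}+1/\log n)\,x^2\bigr)-O(\eta^2).
\]
Fix $\eps\le1$ with $0<\eps<\lambda^*_{s_*}-\mu$. By (\ref{efixed}), \aas
$\Lambda_s\ge\lambda_s$ for $s\le s_*$. For $s\le s^-$ we have $x=\Omega(\eta\log^{2/3}n)$, so
$x^2/\log n$ dominates both $\eta^2$ and $\xi$. Lemma~\ref{lcomp}(b) and induction give
$\Lambda_s\ge\lambda_s$ for all $s\le s^-$.

\emph{Upper bound.} Take $\alpha(u)=a-\gamma u^{-\gamma}$, so that
$u^{-a}\le\psi(u)\le eu^{-a}$. We choose three constants in order: a small $\eps$, an integer
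$s_*$ with $\lambda^*_{s_*}<\mu+\eps$, and a large integer $s_{**}$. Put
\[
\lambda_s=d\quad(s<s_*),\qquad\lambda_s=\mu_++\eps\psi(\max(s/s_{**},1))\quad(s\ge s_*).
\]
By (\ref{efixed}), \aas $\Lambda_s\le\lambda_s$ for $s\le s_{**}$.

For $s>s_{**}$ put $u=s/s_{**}$ and $\chi=s_*/s_{**}$. Heights above $\mu_++\eps$ have
$\tau^\lambda\le s_*$. A height $y\in(\mu_+,\mu_++\eps)$ has
$\tau^\lambda(y)\le s_{**}\psi^{-1}((y-\mu_+)/\eps)+1$. Let $\Pi$ count all heights above
$\mu_+$. Then
\[
P_s(\lambda)\le1-e^{-\mu_+}+e^{-\mu_+}\pr\bigl(Y+\chi(1+\Pi)>u\bigr).
\]
Since $d\le h(\mu_+)$, Lemma~\ref{ltail} and (\ref{etaylor}) give
\[
dP_s(\lambda)^{r-1}\le\lambda_s-\Omega(\eta x)-\Omega(u^{-\gamma}x^2)
+O(\eta x^2+x^3+\chi/u).
\]
We have $x\le\eps$ and $x\le e\eps u^{-\gamma}$. So for small $\eps$, the first two error
terms are absorbed by the two negative terms. As $2a+\gamma<1$, we have
$\chi/u\le\chi\eps^{-2}u^{-\gamma}x^2$, and this is absorbed when $s_{**}$ is large. What
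remains is $\lambda_s-\Omega(\eta x)$. For $s\le s^+$ we have $x=\Omega(\eta/\sqrt{\log n})$,
so $\eta x$ dominates $\xi$. Lemma~\ref{lcomp}(a) and induction give $\Lambda_s\le\lambda_s$
for all $s\le s^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lstate}]
(a) For $1\le s\le s^-$ we have $\eta=o(s^{-a})$, so $\Lambda_s-\mu=\Theta(s^{-a})$ by
Lemma~\ref{lprofile}. Now (\ref{eleaves}) gives $n_1(s)=\Theta(ns^{-2a})$, and (\ref{edeg})
gives $X_s=\Theta(n)$ and $\rho_s\le\rho(\Lambda_s)+O(\xi)\le1$.

Let $s'=\lfloor\kappa s\rfloor\ge1$. Suppose that a vertex has exactly two points below
$\Lambda_s$ and a point in $[\Lambda_s,\Lambda_{s'})$. Then it has degree 2 in $H_s$, and it
has a point that was cut after stage $s'$, so its weight exceeds $\kappa s$. By the
concentration estimate of Appendix~\ref{aline}, such vertices make up a proportion
$1-e^{-(\Lambda_{s'}-\Lambda_s)}+O(\xi)$ of the degree-2 vertices. Since
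$\Lambda_{s'}-\Lambda_s\ge(\Omega(\kappa^{-a})-O(1))s^{-a}$, and this difference is at most
$d$, the proportion is at least $As^{-a}$ for small $\kappa$.

(b) Since $n_1\ge0$, (\ref{eleaves}) gives $h(\Lambda)\ge d-O(\xi)$ as long as
$\Lambda\ge\mu/2$. For $y\in[\mu,\mu_+]$ we have $d-h(y)=\Omega(\eta(\mu_+-y))$. The line
moves in steps of size $O(\xi)$, so it never falls below $\mu_+-O(\xi/\eta)$. With
Lemma~\ref{lprofile}, this shows that $\Lambda_{s^+}$ and $\Lambda_\infty$ are both
$\mu_++o(\eta)$.

For $s\in\{s^+,\infty\}$, (\ref{eleaves}) now gives $n_1(s)=o(n\eta^2)$. Then (\ref{edeg})
gives $X_s=\Theta(n)$, $\rho_s=\rho(\mu_+)+o(\eta)$, and the claims about $n_3/n_2$ and
$X_{s^+}-X_\infty$. Finally, by (\ref{eX}) and Lemma~\ref{lprofile},
\[
\sum_vw_{s^+}(v)=n+\sum_{s=0}^{s^+-1}(X_s-X_{s^+})
=O\Bigl(n\sum_{s=1}^{s^+}(s^{-a}+\xi/\eta)\Bigr)=O(n\eta s^+).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lcount}}\label{acount}

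By Observation~\ref{opairs}, it suffices to sum $q^{\ell(G)}\omega(G)$ over all potential
patterns. For an upper bound we may allow vertices to repeat and ignore the limit on
$\ell(G)$. Cycles of length $k$ contribute at most $\Phi'(0)^k/(2k)\le(1-1/t)^k/k$. Summing
over $k$ proves (a).

For (b), the trees hanging from a given point contribute at most $y$ in total, including the
attaching link. This follows from $\Phi(y)\le y$ by induction on the height. So the paths
between two given points, with trees hanging from all other points of their internal vertices,
contribute at most $q\sum_{k\ge0}\Phi'(y)^k\le qt$.

Repeatedly delete the leaves of $G$. What remains consists of $V\ge1$ vertices of degrees
$j_1,\dots,j_V\ge3$, joined by $E=V+b$ paths. Here $\sum j_i=2E$, so $V\le2b$ and $E\le3b$.
There are at most $4^E$ choices of the $j_i$. The choice of the $i$th vertex, of $j_i$ of its
points, and of the trees hanging from its other points contributes at most
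\[
\sum_v\omega(v)\binom{\deg v}{j_i}y^{\deg v-j_i}\le3\sum_v2^{\deg v}=O(n).
\]
There are at most $(2E)^E$ ways to pair the chosen points, and the order of the $V$ vertices
is irrelevant. As $q=O(1/n)$ and $E^V/V!\le e^E$, the total is at most
\[
\sum_{V=1}^{2b}\frac{(Cn)^V}{V!}\,(8E)^E\Bigl(\frac{Ct}n\Bigr)^E
\le\Bigl(\frac{C'bt^3}{n}\Bigr)^b .
\]
\qed

\section{Proof of Lemma \ref{lshort}}\label{ashort}

Condition on $\cF_\infty$. Write $X=X_\infty$ and $p_2=2n_2(\infty)/X$, so that
$(r-1)p_2=1-\Theta(\eta)$. Call a point of the core \emph{free} if its vertex has degree at
least 3. There are $F\sim X(r-2)/(r-1)$ free points. Put $k_0=\eta^{-2}/\log n$, and let $U$
be a large constant. Note that $k_0^2=o(n)$ and $k_0\eta^2=o(1)$. A component of $\mathcal G$
is \emph{big} if it is a tree with between $k_0$ and $Uk_0$ nodes. We will show that the
degree-3 vertices lying entirely in big components outnumber the components that they meet.

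\emph{Counting big components.} Explore the component of the edge containing a given free
point. During the first $O(k_0)$ steps, each newly revealed point of an edge belongs to a new
degree-2 vertex with probability $p_2+O(k_0/n)$, and is free with probability
$1-p_2+O(k_0/n)$. Since $k_0^2=o(n)$, each tree of size $O(k_0)$ appears with $1+o(1)$ times
its probability in a branching process with offspring distribution $\mathrm{Bin}(r-1,p_2)$. By
the formula for the total progeny and the local limit theorem, the component is a tree with
$k\in[k_0,Uk_0]$ nodes with probability
\[
\frac{1+o(1)}k\,\pr\bigl(\mathrm{Bin}((r-1)k,p_2)=k-1\bigr)\sim\varsigma k^{-3/2},\qquad
\text{where }\ \varsigma^2=\frac{r-1}{2\pi(r-2)} .
\]
The same exploration from two free points shows that they lie in distinct trees of given sizes
with $1+o(1)$ times the product of these probabilities. Pairs in a common tree are negligible,
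because $k_0=o(nk_0^{-1/2})$. So by Chebyshev's inequality, for fixed $1\le u<u'\le U$, the
number of free points in trees of size between $uk_0$ and $u'k_0$ is \aas asymptotic to its
mean.

A tree with $k$ nodes has $(r-2)k+2$ free points. Dividing $[1,U]$ into short intervals, we
find that the number of big components of size between $uk_0$ and $u'k_0$ is \aas
\[
(1+o(1))\,N\int_u^{u'}\tfrac32v^{-5/2}\,dv,\qquad\text{where }\
N=\frac{2\varsigma F}{3(r-2)}\,k_0^{-3/2}=\Theta(n\eta^3\log^{3/2}n).
\]
The big components contain a proportion $x\sim2\varsigma\phi k_0^{-1/2}$ of the free points,
where $\phi=1-U^{-1/2}$.

\emph{Adding the vertices of degree 3.} Now condition also on the positions of the points of
degree-2 vertices within the edges. This determines $\mathcal G$, and the free points fill the
remaining positions uniformly at random. Call a degree-3 vertex \emph{useful} if all three of
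its points lie in big components. By Lemma~\ref{lstate}(b), $n_3(\infty)\sim\mu X/(6(r-1))$.
By the second moment method, the number $M$ of useful vertices \aas satisfies
\[
M\sim n_3(\infty)\,x^3\sim\theta\phi^3N,\qquad\text{where }\
\theta=2\mu\varsigma^2=\zeta/\pi>0.79 .
\]

A big component of size $uk_0$ holds a proportion $(1+o(1))u/(3\phi N)$ of the positions
available in big components. By the method of factorial moments, the number of useful vertices
that meet it is asymptotically Poisson with mean $\theta\phi^2u$, and these numbers are
asymptotically independent for two components. So by Chebyshev's inequality, the number $N'$
of big components met by useful vertices \aas satisfies
\[
N'\sim N\int_1^U\tfrac32u^{-5/2}\bigl(1-e^{-\theta\phi^2u}\bigr)\,du .
\]

We claim that $M>N'$ if $U$ is large enough. Letting $U\to\infty$, it suffices to show that
$\ex(1-e^{-\theta Z})<\theta$, where $Z$ has density $\frac32u^{-5/2}$ on $[1,\infty)$. The
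ratio of the left side to the right side decreases with $\theta$, so we may take
$\theta=0.79$. We have $\pr(Z\le4)=7/8$ and $\ex(Z\mid Z\le4)=12/7$. By Jensen's inequality,
\[
\ex e^{-0.79Z}\ge\tfrac78\,e^{-0.79\cdot12/7}>0.22 .
\]
So the left side is less than $0.78$, which proves the claim.

For each useful vertex, record the parity of its number of points in each of the $N'$
components. These are $M>N'$ vectors in $\mathrm{GF}(2)^{N'}$, so some non-empty subset of
them sums to zero. The corresponding vertices form the set $B$, and $|B|\le M=O(N)$. \qed

\end{document}
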